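\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[british]{babel}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{An elementary proof of the discrepancy theorem\\ for Steiner triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gishboliner, Glock and Sgueglia proved that, for $r\ge3$ and large $n\equiv1,3\pmod 6$, every $r$-colouring of the triples of an $n$-set contains a Steiner triple system with discrepancy $\Omega(n^2)$, and that for $r=2$ this fails only near one particular colouring. We give a short, self-contained proof of both statements. The induced hypergraph removal lemma is replaced by one application of the Cauchy--Schwarz inequality, and the minimum degree theorem for triangle decompositions by the constructions of Bose and Skolem. The argument treats every number of colours at once and gives polynomial bounds.
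\end{abstract}

\section{Introduction}

A typical problem in discrepancy theory starts with a family of subsets of a ground set, and asks whether every colouring of the ground set is noticeably unbalanced on some member of the family. When the ground set consists of the edges of a complete graph or hypergraph, such problems go back to Erd\H{o}s and Spencer~\cite{ES} for cliques and to Erd\H{o}s, F\"uredi, Loebl and S\'os~\cite{EFLS} for trees. More recent work covers Hamilton cycles~\cite{BCJP}, clique factors~\cite{BCPT}, perfect matchings in hypergraphs~\cite{BTZ}, $1$-factorisations~\cite{AHIL} and general spanning subgraphs~\cite{CGK}.

Gishboliner, Glock and Sgueglia~\cite{GGS} brought designs into this picture. A \emph{Steiner triple system} (STS) of order $n$ is a family of triples on $n$ points which covers each pair exactly once. It has $N:=\frac13\binom n2$ triples, and it exists precisely when $n\equiv1,3\pmod6$~\cite{Kirkman}. Given an $r$-edge-colouring of the complete $3$-uniform hypergraph $K_n^{(3)}$, one would like an STS with $N/r+\Omega(n^2)$ edges of one colour. As observed in~\cite{GGS}, there is an obstruction when $r=2$.

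\begin{example}\label{ex}
A \emph{cut colouring} is given by a partition $X\cup Y$ of the vertices, where a part may be empty, and by two distinct colours. Triples lying within a part receive one of the colours, and triples meeting both parts receive the other. A triple of the second kind covers two pairs between $X$ and $Y$, so every STS has exactly $|X||Y|/2$ such triples. Let $\xi:=(3+\sqrt3)/6$, so that $\xi(1-\xi)=1/6$. We call a cut colouring of $K_n^{(3)}$ \emph{balanced} if $|X|=\lfloor\xi n\rfloor$. In that case every STS has $N/2+O(n)$ edges of each of the two colours.
\end{example}

The main results of~\cite{GGS} say that there is essentially no other obstruction. We reprove them, with an explicit dependence between the parameters. In both statements, $\kappa>0$ is an absolute constant.

\begin{theorem}\label{thm:two}
Let $0<\eta\le1$ and $\mu:=\kappa\eta^{10}$, and let $n\equiv1,3\pmod6$ be sufficiently large. If a $2$-edge-colouring of $K_n^{(3)}$ has no STS with at least $N/2+\mu n^2$ edges of one colour, then it differs from a balanced cut colouring on at most $\eta n^3$ edges.
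\end{theorem}

\begin{theorem}\label{thm:more}
Let $r\ge3$ and $\mu:=\kappa r^{-31}$, and let $n\equiv1,3\pmod6$ be sufficiently large. Then every $r$-edge-colouring of $K_n^{(3)}$ has an STS with at least $N/r+\mu n^2$ edges of one colour.
\end{theorem}

To our knowledge, the only earlier proof is the one in~\cite{GGS}. It rests on two deep results: the induced hypergraph removal lemma of R\"odl and Schacht~\cite{RS}, and the triangle decomposition theorem of Barber, K\"uhn, Lo and Osthus~\cite{BKLO}. The proof below uses neither, and it needs no separate structural argument for $r\ge3$.

\medskip
\textbf{Organisation.} Section~\ref{sec:overview} outlines the proof and sets up the definitions. Section~\ref{sec:structure} contains the structure theorem, and Section~\ref{sec:gadgets} produces Steiner triple systems with high discrepancy. The two are combined in Section~\ref{sec:main}, and we close with some remarks in Section~\ref{sec:remarks}.

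\medskip
\textbf{Notation.} We write $xyz$ for a triple and $[n]$ for $\{1,\dots,n\}$. The \emph{density} of a colour in $K_n^{(3)}$ is the proportion of edges which have that colour.

\section{Proof overview and tools}\label{sec:overview}

\subsection{Overview}

We keep the dichotomy of~\cite{GGS}. A gadget is a place where four triples of an STS can be traded for four others so that the colour counts change. Many gadgets give high discrepancy, while few gadgets force the colouring to be close to a cut colouring. What changes is the proof of each half.

For the structural half, we allow vertices to be repeated within a triple and within a gadget. Two substitutions then show that a colouring without gadgets is \emph{exactly} a cut colouring. Repetition is essential here: colouring a triple blue when it contains a fixed pair, and red otherwise, creates no gadget on six distinct vertices. To reach the exact setting, we sort the vertices by the colours they form with the three sides of a single random triangle. If gadgets are rare, then vertices in the same class behave almost identically. The colouring is therefore close to a blow-up of a colouring of the classes, and there repetition is harmless, since it only means choosing several vertices from one class.

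For the other half, the authors of~\cite{GGS} first select gadgets and then complete them to an STS. We start with one fixed STS which admits many disjoint trades, and relabel its points at random. Nothing has to be completed.

Several ingredients come from earlier work. Besides the gadgets, we take from~\cite{GGS} the idea of examining $4$-cycles in the difference of two vertex links, and the use of a random embedding when the colour densities are unequal. Ai, He, Im and Lee~\cite{AHIL} randomly relabel a fixed decomposition with many switchable pieces in their work on $1$-factorisations. Sorting vertices by their behaviour on a small random sample is a familiar device in property testing; see~\cite{GGR}.

\subsection{Tools}

For a tuple $\bv=(x,x';y,y';z,z')$ of six distinct vertices, let
\[
P(\bv):=\{xyz,\ xy'z',\ x'yz',\ x'y'z\},\qquad
P'(\bv):=\{x'yz,\ xy'z,\ xyz',\ x'y'z'\}.
\]
These are \emph{Pasch configurations}. Each of them covers every edge of the complete tripartite graph with parts $\{x,x'\},\{y,y'\},\{z,z'\}$ exactly once. So if an STS contains $P(\bv)$, then \emph{switching} it to $P'(\bv)$ gives another STS. Configurations with no triple in common can be switched independently.

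We identify the $r\ge2$ colours with the standard basis vectors of $\ZZ^r$, so that a sum of colours records a multiset of colours. A \emph{looped $r$-colouring} of a finite non-empty set $V$ is a map $\chi$ from $V^3$ to the colours which is invariant under permuting its three arguments. A tuple $(x,x';y,y';z,z')\in V^6$, whose entries need not be distinct, is a \emph{gadget} if it violates
\begin{multline}\label{eq:gadget}
\chi(xyz)+\chi(xy'z')+\chi(x'yz')+\chi(x'y'z)\\
=\chi(x'yz)+\chi(xy'z)+\chi(xyz')+\chi(x'y'z').
\end{multline}
For six distinct vertices this definition also makes sense in an edge-colouring of $K_n^{(3)}$. The \emph{gadget density} of a looped colouring is the proportion of tuples in $V^6$ which are gadgets. Looped cut colourings are defined by the rule in Example~\ref{ex}, applied to all of $V^3$.

\section{The structure theorem}\label{sec:structure}

The aim of this section is the following result, which holds for any number of colours.

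\begin{theorem}\label{thm:structure}
Let $r\ge2$ and $0<\alpha<1$. A looped $r$-colouring of $V$ with gadget density at most $\big(\alpha/(200r^3)\big)^{10}$ differs from some cut colouring on at most $\alpha|V|^3$ elements of $V^3$.
\end{theorem}

We deduce it from its exact version and a partition lemma.

\begin{prop}\label{prop:exact}
A looped colouring without gadgets is a cut colouring.
\end{prop}

\begin{lemma}\label{lem:classes}
Let $\chi$ be a looped $r$-colouring of $V$ with gadget density at most $\eps$. Then $V$ has an equivalence relation $\sim$ with at most $r^3$ classes such that, for independent uniformly random $x,x',y,z\in V$,
\[
\PP\big[x\sim x'\text{ and }\chi(xyz)\ne\chi(x'yz)\big]\le30r\sqrt\eps .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Call the colouring $\chi$, put $\theta:=\alpha/(200r^3)$, and note that $r\theta\le1/800$. Apply Lemma~\ref{lem:classes} with $\eps=\theta^{10}$, and let $\cL$ be the set of classes of size at least $\theta|V|$. The other classes together contain at most $r^3\theta|V|<|V|$ vertices.

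Let $A,B,C\in\cL$, not necessarily distinct, and choose $x,x'\in A$, $y,y'\in B$ and $z,z'\in C$ independently and uniformly. Conditioning in Lemma~\ref{lem:classes} on an event of probability at least $\theta^4$ gives $\PP[\chi(xyz)\ne\chi(x'yz)]\le30r\theta$. Changing the three vertices one at a time, we obtain $\PP[\chi(xyz)\ne\chi(x'y'z')]\le90r\theta$. Hence some colour $h(ABC)$ is taken on all but a proportion at most $90r\theta$ of $A\times B\times C$. As $90r\theta<1/2$, this colour is unique, so $h$ is a looped colouring of $\cL$.

Given any tuple in $\cL^6$, choose a uniformly random vertex from each of its six entries, independently. These vertices form a gadget of $\chi$ with probability at most $\eps/\theta^6=\theta^4$. With probability at most $8\cdot90r\theta\le0.9$, one of the eight triples in~\eqref{eq:gadget} does not have the colour predicted by $h$. Some outcome avoids both events, so our tuple is not a gadget of $h$.

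By Proposition~\ref{prop:exact}, $h$ is a cut colouring. Lift its partition to $V$, placing the vertices of the small classes arbitrarily. The resulting cut colouring differs from $\chi$ on a proportion at most $3r^3\theta+90r\theta<\alpha$ of $V^3$.
\end{proof}

It remains to prove the two ingredients.

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Applying~\eqref{eq:gadget} to $(x,y;x,y;x,y)$ gives
\[
\chi(xxx)+3\chi(xyy)=\chi(yyy)+3\chi(xxy).
\]
Distinct basis vectors remain distinct modulo $3$. So all triples $xxx$ have the same colour $\rho$, which we call red, and $\chi(xxy)=\chi(xyy)$. Denote this last colour by $d(xy)$, and regard it as the colour of the pair $xy$. Now~\eqref{eq:gadget} for $(x,y;x,y;x,z)$ simplifies to
\begin{equation}\label{eq:triangle}
d(xy)+d(xz)+d(yz)=\rho+2\chi(xyz).
\end{equation}
In words, one side of the triangle $xyz$ is red and the other two have colour $\chi(xyz)$.

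Fix a vertex $o$, let $X:=\{x: d(ox)=\rho\}$, and let $Y$ consist of the remaining vertices. We apply~\eqref{eq:triangle} to the triangles $oxy$. If $x,y\in X$, then $xy$ is red. If $x,y\in Y$, then $xy$ is red and $d(ox)=d(oy)$, so all pairs from $o$ to $Y$ have one colour, say blue. If $x\in X$ and $y\in Y$, then $xy$ is blue. Thus pairs are red within the parts and blue between them, and by~\eqref{eq:triangle} the same holds for triples.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:classes}]
Choose nine vertices $x,x',u,v,w,y,z,y',z'$ independently and uniformly. Declare two vertices $a\in V$ equivalent if they give the same list
\[
\big(\chi(auv),\ \chi(auw),\ \chi(avw)\big).
\]
There are at most $r^3$ classes. Fix a colour $c$, let $\chi_c$ be its indicator function, and put
\[
F(st):=\chi_c(xst)-\chi_c(x'st)\in\{-1,0,1\}.
\]
There are $840$ tuples $(x,x';s,s';t,t')$ in which $s,s',t,t'$ are four different ones of the seven variables $u,v,w,y,z,y',z'$. Let $E$ be the event that none of them is a gadget, so that $\PP[E]\ge1-840\eps$. On $E$, equation~\eqref{eq:gadget} gives, for each of these tuples,
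\begin{equation}\label{eq:square}
F(st)+F(s't')=F(s't)+F(st').
\end{equation}

We claim that on $E$ it is impossible to have both $x\sim x'$ and $F(yz)=F(y'z')=1$. Suppose otherwise. As $x\sim x'$, the function $F$ vanishes on $uv$, $uw$ and $vw$. Let $s,t$ be two different ones of the variables $y,z,y',z'$. By~\eqref{eq:square},
\[
F(su)+F(vw)=F(uw)+F(sv)\qquad\text{and}\qquad F(st)+F(uv)=F(tu)+F(sv).
\]
The first equation shows that $F(su)=F(sv)=:b(s)$, and the second then shows that $F(st)=b(s)+b(t)$. Since $b$ takes integer values and $b(y)+b(z)=b(y')+b(z')=1$, there are $s\in\{y,z\}$ and $t\in\{y',z'\}$ with $b(s),b(t)\ge1$. But then $F(st)\ge2$, which proves the claim.

Let $q$ be the probability that $x\sim x'$ and $F(yz)=1$, conditional on $x,x',u,v,w$. The pairs $yz$ and $y'z'$ are independent, so the Cauchy--Schwarz inequality and the claim give
\[
(\EE q)^2\le\EE[q^2]=\PP\big[x\sim x'\text{ and }F(yz)=F(y'z')=1\big]\le840\eps .
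\]
Hence $\EE q\le30\sqrt\eps$. Whenever $\chi(xyz)\ne\chi(x'yz)$, we have $F(yz)=1$ for the colour $c=\chi(xyz)$. Summing over the $r$ colours therefore proves the required bound on average over $u,v,w$, and so for some choice of $u,v,w$.
\end{proof}

\section{From gadgets to discrepancy}\label{sec:gadgets}

We now turn to the second half of the dichotomy.

\begin{theorem}\label{thm:switch}
Let $r\ge2$ and $\mu>0$, and let $n\equiv1,3\pmod6$ be sufficiently large. Suppose that an $r$-edge-colouring of $K_n^{(3)}$ has one of the following properties:
\begin{enumerate}[label=\rm(\arabic*)]
\item some colour has density at least $1/r+7\mu$;
\item a proportion at least $25r\mu$ of the $6$-tuples of distinct vertices are gadgets.
\end{enumerate}
Then some STS has at least $N/r+\mu n^2$ edges of one colour.
\end{theorem}

We need just one STS of each order, chosen independently of the colouring.

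\begin{lemma}\label{lem:pasch}
For all sufficiently large $n\equiv1,3\pmod6$, some STS of order $n$ contains at least $n^2/25$ Pasch configurations, no two of which share a triple.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:switch}]
Let $\cS$ be the image of the STS from Lemma~\ref{lem:pasch} under a uniformly random bijection from its points to $[n]$, and let $P(\bv_1),\dots,P(\bv_t)$ be the images of its configurations. In case~(1), the expected number of edges of $\cS$ in the given colour is at least $(1/r+7\mu)N\ge N/r+\mu n^2$, and we are done.

In case~(2), note that each $\bv_i$ is a uniformly random tuple of distinct vertices. So we can fix an outcome in which at least $25r\mu t\ge r\mu n^2$ of the $\bv_i$ are gadgets. For each colour $c$, let $\cS_c$ be obtained from $\cS$ by performing those switches $P(\bv_i)\to P'(\bv_i)$ which increase the number of edges of colour $c$. A switch preserves the total number of edges, so each gadget $\bv_i$ gives a gain for at least one colour. Therefore
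\[
\sum_c\big|\{e\in\cS_c:e\text{ has colour }c\}\big|\ge N+r\mu n^2,
\]
and one of the $r$ terms is at least $N/r+\mu n^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pasch}]
We recall the constructions of Bose~\cite{Bose} and Skolem~\cite{Skolem}, in the form given in~\cite{LR}. Let $\sigma$ be a permutation of $\ZZ_m$ such that $\sigma(2x)=x$ for all $x$ if $m$ is odd, and for $0\le x<m/2$ if $m$ is even. Write $x_i$ for $(x,i)\in\ZZ_m\times\ZZ_3$, and take all triples
\[
\{x_i,\ y_i,\ \sigma(x+y)_{i+1}\}\qquad\text{with }x\ne y.
\]
They miss the pairs $\{x_i,\sigma(2x)_{i+1}\}$ and cover every other pair once. For odd $m$, the missed pairs form the $m$ disjoint \emph{vertical} triples $\{x_0,x_1,x_2\}$, and adding these gives Bose's STS of order $3m$. For $m=2k$, the missed pairs form $k$ vertical triples and the perfect matching of pairs $\{(x+k)_i,x_{i+1}\}$ with $0\le x<k$. Adding the vertical triples, and joining one new point to every edge of the matching, gives Skolem's STS of order $6k+1$.

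If $n=6k+1$, then Skolem's system already works. It contains the $3\binom k2$ disjoint configurations
\[
P\big(x_i,(x+k)_i;\ y_i,(y+k)_i;\ \sigma(x+y)_{i+1},\sigma(x+y+k)_{i+1}\big),\qquad0\le x<y<k,\quad i\in\ZZ_3.
\]

For the other orders we \emph{double} a smaller system: each point $a$ is replaced by two points $a,a'$, and a triple $abc$ by $P(a,a';b,b';c,c')$. If $n=12k+3$, double Skolem's system of order $6k+1$, and join one new point to every pair $aa'$. If $n=12k+9$, double Bose's system of order $6k+3$, omitting its vertical triples. The uncovered pairs then form disjoint copies of $K_6$. Add a triple $T$ of new points, and on each $V(K_6)\cup T$ place an STS of order $9$ which has $T$ as a triple.

In each case we obtain an STS of order $n$ with $n^2/24-O(n)$ disjoint configurations.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

Both proofs begin in the same way. Given $r\ge2$ and $0<\alpha<1$, set
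\[
\mu:=\frac1{50r}\Big(\frac{\alpha}{200r^3}\Big)^{10},
\]
and let $n\equiv1,3\pmod6$ be sufficiently large. Suppose that $\chi$ is an $r$-edge-colouring of $K_n^{(3)}$ in which no STS has at least $N/r+\mu n^2$ edges of one colour. Then both properties in Theorem~\ref{thm:switch} fail. Extend $\chi$ to a looped colouring of $[n]$ by giving one fixed colour to all triples with a repeated vertex. A random $6$-tuple has a repeated entry with probability at most $15/n$, so the gadget density is at most $25r\mu+15/n\le50r\mu$. Theorem~\ref{thm:structure} now applies. Since each edge corresponds to six elements of $[n]^3$, we have the following.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{a} Every colour has density less than $1/r+7\mu$.
\item\label{b} The colouring $\chi$ differs from a cut colouring $\psi$ on at most $\alpha n^3/6\le2\alpha\binom n3$ edges.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
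Take $\alpha:=1/10$, so that $\mu$ is a constant multiple of $r^{-31}$, and suppose that $\chi$ is as above. A cut colouring uses at most two colours. By~\ref{b}, one of these has density at least $2/5$ in $\chi$. As $r\ge3$ and $2/5>1/3+7\mu$, this contradicts~\ref{a}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $r=2$ and $\alpha:=\eta/3$, so that $\mu$ is a constant multiple of $\eta^{10}$, and let $\chi$ and $\psi$ be as above. Let $X$ be the larger part of $\psi$, and write $|X|=sn$ with $s\ge1/2$. The edges meeting both parts have density $3s(1-s)+o(1)$. By~\ref{a}, both colours of $\chi$ have density within $7\mu$ of $1/2$. So~\ref{b} gives
\[
3\,|s-\xi|\,\big(s-(1-\xi)\big)=\Big|3s(1-s)-\frac12\Big|\le2\alpha+7\mu+o(1)\le3\alpha .
\]
As $s-(1-\xi)\ge\sqrt3/6$, it follows that $|s-\xi|\le2\sqrt3\,\alpha$. We can thus make $\psi$ balanced by moving at most $4\alpha n$ vertices between the parts, which recolours at most $2\alpha n^3$ edges. The result differs from $\chi$ on at most $\alpha n^3/6+2\alpha n^3\le\eta n^3$ edges.
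\end{proof}

\section{Concluding remarks}\label{sec:remarks}

We have made no effort to optimise the exponents in Theorems~\ref{thm:two} and~\ref{thm:more}. It would be interesting to find the correct order of $\mu$, both as $\eta\to0$ and as $r\to\infty$.

Gishboliner, Glock and Sgueglia~\cite{GGS} ask for analogues of their results for general Steiner systems. The averaging in Theorem~\ref{thm:switch} only requires a single design in which a positive proportion of the blocks lie in disjoint copies of a fixed trade. The arguments of Section~\ref{sec:structure} are more specific to triples, and we do not know how far they extend.

\end{document}
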